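\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mt}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{col}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[tw]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of the $C^*$-algebraic $\kappa$-Poincar\'e Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Stachura's theorem that the $\kappa$-Poincar\'e Group exists on a $C^*$-level, has the same $C^*$-algebra as the $\kappa$-Euclidean Group, and is obtained from it by a unitary $2$-cocycle. The proof uses one application of Dini's theorem and identities between translation operators on $L^2(G\times G)$. It shows that the two analytic hypotheses of the original construction always hold, and that the action on $\kappa$-Minkowski space is continuous.
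\end{abstract}
\maketitle

\section{Introduction}

The $\kappa$-deformation of the Poincar\'e algebra goes back to J.~Lukierski, A.~Nowicki, H.~Ruegg and V.~Tolstoy \cite{LNRT,LNR}. S.~Majid and H.~Ruegg \cite{MR} recognized it as a bicrossed product, and S.~Zakrzewski \cite{Zak} constructed the dual object, the $\kappa$-Poincar\'e Group, as a Hopf $*$-algebra. The passage to $C^*$-algebras was made by P.~Stachura \cite{St}. He considers $G=SO_0(1,n+1)$, its Iwasawa decomposition $G=BC$ with $B=SO(n+1)$, and a two-component extension $A$ of the Lorentz Group for which $AC\cap CA$ is dense in $G$. Each of the pairs $(A,C)$ and $(B,C)$ defines a groupoid. His theorem says that the two groupoids have the same reduced $C^*$-algebra, and that an explicit unitary $2$-cocycle twists the $\kappa$-Euclidean comultiplication, which comes from $B$, into the $\kappa$-Poincar\'e one. The latter is coassociative and satisfies the density conditions.

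The proof in \cite{St} has three layers. The first is the quantum group of a double Lie group \cite{DLG}, and the second is a twisting theorem with two analytic hypotheses \cite{Ax}. The third is the verification of these hypotheses by explicit Iwasawa formulae, a description of the orbits, a norm estimate and a volume estimate. The statements that do not involve the twist can also be drawn from general theory. S.~Vaes and L.~Vainerman \cite{VV} constructed Haar weights on bicrossed products, so that the theory of \cite{KV} applies to them, and S.~Baaj, G.~Skandalis and S.~Vaes \cite[Section 3]{BSV} identified the reduced $C^*$-algebra as a crossed product of a homogeneous space.

The proof below uses none of these results. It treats $A$ and $B$ in the same way, on the Hilbert space $L^2(G)$, and rests on two observations. First, for \emph{every} $g\in G$, almost all of the coset $gC$ lies in $CA$. By Dini's theorem this gives the equality of the $C^*$-algebras. Second, the two comultiplications are conjugates of one and the same map by translation operators $V_A$ and $V_B$, so the twist is simply $V_AV_B^*$. Coassociativity and the density conditions then come from one commutation formula, and the cocycle equation from one identity in $G$.

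Several ingredients are borrowed. The twist is the one found in \cite{Ax}. Our operator $W$ is a version of the multiplicative unitary of a bicrossed product; this unitary, its factorization into two pieces and formulae like those of Lemma~\ref{lem-key} belong to \cite{BS,BS2,VV,BSV}. Deriving density conditions by slicing a unitary multiplier is a method of \cite{BS,Wor96}. For finite groups, twisting corresponds to changing a fibre functor on a group-theoretical category; see \cite{Nat}. The contribution of this note is a direct argument which gives the whole theorem, twist included, with no Haar weights and no computations with morphisms of groupoids.

\subsection{Notation}
Closed linear span is denoted by $[\,\cdot\,]$, and tensor products of $C^*$-algebras are spatial. All $C^*$-algebras act nondegenerately on Hilbert spaces, so their multipliers are operators. We use two elementary facts about multipliers. A bounded, strictly continuous function $\Omega\to M(P)$ on a locally compact space is a multiplier of $C_0(\Omega)\mt P$. If $[P_iP_i']=P_i'$ for $i=1,2$, then $M(P_1\mt P_2)\subset M(P_1'\mt P_2')$.

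\subsection{Group decompositions and groupoid algebras}
Let $G$ be a second countable Lie group, $C$ a closed subgroup and $X:=C\backslash G$. A closed subgroup $S$ will be called a \emph{complement} of $C$ if $S\cap C=\{e\}$ and $G\setminus CS$ is a null set. For $g\in CS$ we write
$$g=\gamma_S(g)\,\sigma_S(g),\qquad \gamma_S(g)\in C,\quad \sigma_S(g)\in S.$$
Thus, for $c\in C$ and $s\in S$,
\begin{equation}\label{equiv}
\gamma_S(cgs)=c\,\gamma_S(g),\qquad \sigma_S(cgs)=\sigma_S(g)\,s .
\end{equation}
The image $X_S$ of $CS$ in $X$ is open and diffeomorphic to $S$ (Lemma~\ref{lem-null}). The groupoid of the pair $(S,C)$ is $\Gamma_S:=SC\cap CS$. The map $sc\mapsto(Cs,c)$ identifies it with the restriction
$$\{(x,c)\in X\times C:\ x,\,xc\in X_S\}$$
of the transformation groupoid $X\rtimes C$.

Let $H:=L^2(G)$, for the right Haar measure, and let $\K$ be the algebra of compact operators on $H$. The group $G$ acts on $H$ by $(\rho(h)\xi)(g):=\xi(gh)$, and a function $f$ on $X$ acts as multiplication by $f(Cg)$. With $dc$ a left Haar measure on $C$, put
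$$\rho(k):=\int_C k(c)\rho(c)\,dc,\qquad (\pi(F)\xi)(g):=\int_C F(Cg,c)\,\xi(gc)\,dc$$
for $k\in L^1(C)$ and $F\in C_c(X\times C)$. The functions on $X$ and the operators $\rho(c)$ form a covariant pair, so we have $C^*$-algebras
$$R:=[\rho(L^1(C))],\qquad Q:=[\pi(C_c(X\times C))]=[C_0(X)R]=[R\,C_0(X)].$$
Up to a normalization, $\pi$ restricts to the regular representation of $\Gamma_S$, so that
\begin{equation}\label{red}
C^*_r(\Gamma_S)=[\pi(C_c^\infty(\Gamma_S))]\subset Q .
\end{equation}
The change of variables behind \eqref{red} is written out in the Appendix.

\subsection{The theorem}
\begin{tw}\label{main}
Let $C$ be a closed subgroup of a second countable Lie group $G$.
\begin{itemize}
\item[a)] $C^*_r(\Gamma_S)=Q$ for every complement $S$ of $C$.
\item[b)] For every complement $S$ there is a unique $\Delta_S\in\Mor(Q,Q\mt Q)$ such that, for $f\in C_0(X)$ and $c\in C$,
\begin{equation}\label{delta}
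\begin{split}
(\Delta_S(f)\xi)(g,h)&=f(Cg\,\sigma_S(h))\,\xi(g,h),\\
(\Delta_S(\rho(c))\xi)(g,h)&=\xi\big(g\,\gamma_S(\sigma_S(h)c),\,hc\big).
\end{split}
\end{equation}
It is coassociative, and
$$[\Delta_S(Q)(I\mt Q)]=[\Delta_S(Q)(Q\mt I)]=Q\mt Q.$$
\item[c)] For any two complements $A$ and $B$, the formula
$$(T\xi)(g,h):=\xi\big(g\,\sigma_A(h)\sigma_B(h)^{-1},\,h\big)$$
defines a unitary $T\in M(Q\mt Q)$. It satisfies $\Delta_A(a)=T\Delta_B(a)T^*$ for $a\in Q$, and
\begin{equation}\label{cocycle}
(T\mt I)\,(\Delta_B\mt\id)(T)=(I\mt T)\,(\id\mt\Delta_B)(T).
\end{equation}
\end{itemize}
In particular, all this holds for the groups $G,A,B,C$ of the $\kappa$-Poincar\'e Group, for every $n\geq1$.
\end{tw}

For those groups, $\Gamma_B$, $\Delta_B$, $T$ and $\Delta_A$ are the objects called $G_B$, $\Delta_0$, $\widehat{\mathcal T}$ and $\Delta$ in \cite{St} (see the Appendix). So Theorem~\ref{main} contains the main theorem of that paper, which is the proposition of its \S1.3 as applied in its \S3.

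Section~2 treats the decompositions, and Section~3 proves the theorem. The remaining two sections draw consequences: generators and commutation relations in Section~4, and the action on $\kappa$-Minkowski space in Section~5.

\section{The decompositions}

\begin{lem}\label{lem-null}
Let $S$ be a complement of $C$. Then multiplication is a diffeomorphism of $C\times S$ onto an open subset of $G$. For every $g\in G$ the set $N_g:=\{c\in C: gc\notin CS\}$ is null in $C$.
\end{lem}
\begin{proof}
The multiplication map is injective. It has constant rank, since it commutes with left translations by $C$ and right translations by $S$. Its image is not null, so it is a local diffeomorphism. The set $N_gS=CS\setminus g^{-1}CS$ is null in $G$. Hence $N_g\times S$ is null in $C\times S$, and $N_g$ is null in $C$.
\end{proof}

Now let $G=SO_0(1,n+1)$ act on $\R^{n+2}$, with basis $e_0,\dots,e_{n+1}$ and the form $\eta$ of signature $(+,-,\dots,-)$. The groups of \cite{St} are
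$$A=\{g\in G: ge_{n+1}=\pm e_{n+1}\},\qquad B=\{g\in G: ge_0=e_0\}=SO(n+1),$$
and the group $C$ of matrices
\begin{equation}\label{C}
(s,y):=\begin{pmatrix}
\frac{s^2+1+|y|^2}{2s}&-\frac1s y^t&\frac{s^2-1+|y|^2}{2s}\\
-y&I&-y\\
\frac{s^2-1-|y|^2}{2s}&\frac1s y^t&\frac{s^2+1-|y|^2}{2s}
\end{pmatrix},\qquad s>0,\ y\in\R^n .
\end{equation}

\begin{lem}\label{lem-kappa}
The groups $A$ and $B$ are complements of $C$, and $G=CB$.
\end{lem}
\begin{proof}
Put $\ell(v):=v_0+v_{n+1}$. Since $\eta(v,v)=\ell(v)(v_0-v_{n+1})-\sum_{k=1}^nv_k^2$, a vector with $\ell(v)\ne0$ is determined by $\eta(v,v)$, $\ell(v)$ and $(v_1,\dots,v_n)$. The first and the last column of \eqref{C} both have $\ell=s$ and middle part $-y$. Hence $c\mapsto ce_0$ and $c\mapsto ce_{n+1}$ are bijections of $C$ onto
$$\{v:\eta(v,v)=1,\ \ell(v)>0\}\quad\text{and}\quad\{v:\eta(v,v)=-1,\ \ell(v)>0\},$$
respectively. The first set is the upper hyperboloid $Ge_0$, so $B\cap C=\{e\}$ and $G=CB$. From the second we get $A\cap C=\{e\}$ and $CA=\{g:\ell(ge_{n+1})\neq0\}$. Thus $G\setminus CA$ is the zero set of a nonzero analytic function on a connected manifold, and is null.
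\end{proof}

\begin{re}
The general twisting theorem of \cite{Ax} has four hypotheses. The first two say that $A\cap C=B\cap C=\{e\}$, $G=BC$, and $AC\cap CA$ is open and dense. These already make $A$ a complement. Indeed, $\mathfrak g=\mathfrak c\oplus\mathfrak a$ by the rank argument of Lemma~\ref{lem-null}. The determinant $j(g)$ of the map $\mathfrak c\oplus\mathfrak a\ni(Z,Z')\mapsto \Ad(g^{-1})Z+Z'$ is analytic in $g$, and is nonzero exactly when $CgA$ is open. By density, $CA$ is the only open double coset. So $G\setminus CA=\{j=0\}$ is a nowhere dense analytic set, hence null. Theorem~\ref{main} therefore shows that the other two hypotheses can be dropped, as was suspected in \cite{Ax,St}.
\end{re}

\section{The $C^*$-algebra, the comultiplication and the twist}

Until \S\ref{sec-twist} we fix a complement $S$, omit the subscript $S$ from $\gamma$, $\sigma$ and $\Delta$, and put $D:=C_0(X_S)\simeq C_0(S)$. Formulae for operators are understood almost everywhere.

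\subsection{The algebra}
\begin{prop}\label{prop-Q}
$Q=[QD]=[DQ]=[RD]=[DR]=C^*_r(\Gamma_S)$.
\end{prop}
\begin{proof}
Choose nonnegative $\varphi_j\in C_c^\infty(X_S)$ increasing to the indicator function of $X_S$, and put $\psi_j:=1-\varphi_j$. Let $f\in C_c(X)$ and $k\in C_c(C)$. By the Schwarz inequality and $\psi_j^2\le\psi_j$,
$$|(f\rho(k)\psi_j\xi)(g)|^2\le m_j(Cg)\int_C|k(c)|\,|\xi(gc)|^2\,dc,$$
where
$$m_j(x):=|f(x)|^2\int_C|k(c)|\,\psi_j(xc)\,dc .$$
Integration over $G$ gives $\|f\rho(k)\psi_j\|^2\le\|k\|_1\sup m_j$. The functions $m_j$ are continuous and supported in the support of $f$. By Lemma~\ref{lem-null} they decrease to $0$ at every point, so by Dini's theorem they do so uniformly.

It follows that $a\varphi_j\to a$ for all $a\in Q$ and, taking adjoints, that $\varphi_ja\to a$. Hence $Q=[QD]=[R\,C_0(X)D]=[RD]$, and likewise on the other side. Finally, for $F\in C_c^\infty(X\times C)$ the operator $\pi(F)$ is the limit of $\varphi_j\pi(F)\varphi_j=\pi(F_j)$, where $F_j(x,c):=\varphi_j(x)F(x,c)\varphi_j(xc)$ belongs to $C_c^\infty(\Gamma_S)$.
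\end{proof}

This proves part a) of the theorem.

\subsection{The comultiplication}
Define unitaries on $H\mt H$ by
$$(V\xi)(g,h):=\xi(g\,\sigma(h),\,h),\qquad (Y\xi)(g,h):=\xi(g,\,h\,\gamma(g^{-1})),\qquad W:=VY .$$
So $V$ is the function $Ch\mapsto\rho(\sigma(h))$ on $X_S$, and $Y$ is the function $g\mapsto\rho(\gamma(g^{-1}))$ on $SC$. These functions are strictly continuous, with values in $M(\K)$ and $M(R)$ respectively. Since $[C_0(SC)\K]=\K$ and $[DQ]=[RQ]=Q$, we have
\begin{equation}\label{mult}
V\in M(\K\mt D),\qquad Y\in M(\K\mt R),\qquad W\in M(\K\mt Q).
\end{equation}

For every bounded operator $a$ on $H$ put
$$\Delta(a):=W(a\mt I)W^* .$$
The operator $Y$ commutes with $f\mt I$. Also $Y(\rho(c)\mt I)Y^*=\rho(c)\mt\rho(c)$, because $\gamma((gc)^{-1})=c^{-1}\gamma(g^{-1})$; this is Fell's absorption. Hence
\begin{equation}\label{diag}
\Delta(f)=V(f\mt I)V^*,\qquad \Delta(\rho(c))=V(\rho(c)\mt\rho(c))V^* .
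\end{equation}
These are the formulae \eqref{delta}, since $\sigma(h)\,c\,\sigma(hc)^{-1}=\gamma(\sigma(h)c)$. They determine a morphism on $Q=[C_0(X)R]$ uniquely.

\begin{lem}\label{lem-key}
$(\id\mt\Delta)(V)=V_{12}V_{13}$ and $(\id\mt\Delta)(Y)=V_{13}^*Y_{12}V_{13}Y_{13}$.
\end{lem}
\begin{proof}
As $Y_{23}$ commutes with $V_{12}$, we have $(\id\mt\Delta)(V)=V_{23}V_{12}V_{23}^*$. This operator multiplies $g_1$ on the right by $\sigma(g_2\sigma(g_3))=\sigma(g_2)\sigma(g_3)$, and so does $V_{12}V_{13}$.

For the second formula put $c:=\gamma(g_1^{-1})$. By \eqref{delta} and by direct substitution, respectively,
\begin{align*}
((\id\mt\Delta)(Y)\xi)(g_1,g_2,g_3)&=\xi\big(g_1,\ g_2\,\gamma(\sigma(g_3)c),\ g_3c\big),\\
(V_{13}^*Y_{12}V_{13}Y_{13}\xi)(g_1,g_2,g_3)&=\xi\big(g_1,\ g_2\,\gamma(\sigma(g_3)g_1^{-1}),\ g_3c\big).
\end{align*}
The two agree by \eqref{equiv}, because $g_1^{-1}\in cS$.
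\end{proof}

Multiplying the two formulae gives $W_{23}W_{12}W_{23}^*=W_{12}W_{13}$. Therefore $(\id\mt\Delta)\Delta(a)$ and $(\Delta\mt\id)\Delta(a)$ are both equal to $W_{12}W_{13}(a\mt I\mt I)W_{13}^*W_{12}^*$, and $\Delta$ is coassociative.

\subsection{The density conditions}
For a set $E$ of operators on a tensor power of $H$, let $\langle E\rangle$ be the closed span of the slices $(\omega\mt\id)(z)$, where $z\in E$ and $\omega$ is a normal functional on the first leg. This space does not change if $E$ is replaced by $[E]$, or is multiplied on either side by $\K$ in the first leg.

The slices of $Y$ are the operators $\int_G\phi(g)\rho(\gamma(g^{-1}))\,dg$ with $\phi\in L^1(G)$. By Lemma~\ref{lem-null} these are exactly the operators $\rho(k)$ with $k\in L^1(C)$. So $\langle Y\rangle=R$, and Lemma~\ref{lem-key} gives
$$\Delta(R)=\langle V_{13}^*Y_{12}V_{13}Y_{13}\rangle .$$
By \eqref{mult}, $V_{13}^*Y_{12}V_{13}$ is a unitary multiplier of $\K\mt R\mt D$. Hence
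\begin{equation}\label{d1}
[(R\mt D)\Delta(R)]=\langle(\K\mt R\mt D)Y_{13}\rangle=R\mt[DR]=R\mt Q .
\end{equation}
Next,
\begin{equation}\label{d2}
\begin{split}
[\Delta(R)(I\mt Q)]&=\langle V_{13}^*Y_{12}W_{13}(\K\mt I\mt Q)\rangle\\
&=\langle V_{13}^*Y_{12}(I\mt I\mt Q)\rangle\\
&=\langle(\K\mt I\mt D)V_{13}^*Y_{12}(I\mt I\mt Q)\rangle\\
&=\langle(I\mt I\mt D)Y_{12}(I\mt I\mt Q)\rangle=R\mt Q .
\end{split}
\end{equation}
The second and the fourth equality use \eqref{mult} to absorb $W_{13}$ and $V_{13}^*$. The third holds because $Q=[DQ]$ and $I\mt I\mt D$ commutes with $V_{13}^*$ and $Y_{12}$.

On $D\simeq C_0(S)$ the map $\Delta$ is the comultiplication of the group $S$, by \eqref{delta}. Therefore $[(D\mt I)\Delta(D)]=[\Delta(D)(I\mt D)]=D\mt D$. Together with Proposition~\ref{prop-Q}, \eqref{d1} and \eqref{d2}, this gives
\begin{align*}
[(Q\mt I)\Delta(Q)]&=[(R\mt I)(D\mt I)\Delta(D)\Delta(R)]=[(Q\mt D)\Delta(R)]\\
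&=[(D\mt I)(R\mt D)\Delta(R)]=Q\mt Q,\\
[\Delta(Q)(I\mt Q)]&=[\Delta(D)\Delta(R)(I\mt Q)]=[\Delta(D)(R\mt Q)]\\
&=[\Delta(D)(I\mt D)(R\mt Q)]=Q\mt Q .
\end{align*}
Taking adjoints in the first equality, we obtain both density conditions. They imply $[\Delta(Q)(Q\mt Q)]=Q\mt Q$, so $\Delta\in\Mor(Q,Q\mt Q)$. The extensions of $\Delta$, $\Delta\mt\id$ and $\id\mt\Delta$ to multipliers are unique, so they are the spatial maps used above. This proves part b).

\subsection{The twist}\label{sec-twist}
Let $A$ and $B$ be complements, and let $V_A$ and $V_B$ be their operators $V$. By definition
$$T=V_AV_B^* ,$$
so \eqref{diag} gives $\Delta_A(a)=T\Delta_B(a)T^*$ for $a\in Q$.

Put $t(h):=\sigma_A(h)\sigma_B(h)^{-1}=\gamma_A(h)^{-1}\gamma_B(h)$. This element lies in $C$ and depends only on $Ch$. Thus $T$ is the strictly continuous function $Ch\mapsto\rho(t(h))\in M(R)$ on $X_A\cap X_B$. Proposition~\ref{prop-Q}, applied twice, gives
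$$[C_0(X_A\cap X_B)Q]=[C_0(X_A)C_0(X_B)Q]=Q .$$
Hence $T\in M(Q\mt Q)$.

It remains to check \eqref{cocycle}. Write $c:=t(g_3)$. By \eqref{diag}, the left-hand side is the function $g_3\mapsto V_A(\rho(c)\mt\rho(c))V_B^*$. It sends $\xi$ to
$$\xi\big(g_1\,\sigma_A(g_2)\,c\,\sigma_B(g_2c)^{-1},\ g_2c,\ g_3\big).$$
Since $T_{12}$ commutes with $(Y_B)_{23}$, the right-hand side is $(V_A)_{23}T_{12}(V_B)_{23}^*$. It sends $\xi$ to
$$\xi\big(g_1\,t(g_2\sigma_A(g_3)),\ g_2c,\ g_3\big).$$
Now $\sigma_A(g_3)=c\,\sigma_B(g_3)$, so \eqref{equiv} gives
$$t(g_2\sigma_A(g_3))=\sigma_A(g_2)\sigma_A(g_3)\,\big(\sigma_B(g_2c)\sigma_B(g_3)\big)^{-1}=\sigma_A(g_2)\,c\,\sigma_B(g_2c)^{-1}.$$
This proves part c). The last statement of Theorem~\ref{main} is Lemma~\ref{lem-kappa}, and the proof is complete. \qed

\section{Generators and relations}

From now on $G,A,B,C$ are the groups of Lemma~\ref{lem-kappa}. Then $X\simeq B$ and $Q=[C(B)R]$. Let $\varepsilon$ be the last basis vector of $\R^{n+1}$. Differentiating \eqref{C}, we see that $\mathfrak c$ consists of the matrices
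$$Z(z):=\begin{pmatrix}0&z^t\\ z&z\varepsilon^t-\varepsilon z^t\end{pmatrix},\qquad z\in\R^{n+1}.$$
Define self-adjoint operators $P_z$ by $\rho(\exp\tau Z(z))=\exp(-i\tau P_z)$. The matrix entries of $b\in SO(n+1)$ generate $C(B)$. A basis of the Lie algebra of a connected Lie group generates its $C^*$-algebra in the sense of \cite{Wor95}. Since $Q=[C(B)R]$, the entries of $b$ and the operators $P_z$, with $z$ running over a basis, generate $Q$.

\begin{prop}
On $C_c^\infty(G)$ the following relations hold, the first one entry by entry:
$$[P_z,b]=i\big(bz\varepsilon^t(I-b)+(I-b)\varepsilon z^t\big),\qquad
[P_z,P_{z'}]=iP_{(\varepsilon^tz')z-(\varepsilon^tz)z'} .$$
\end{prop}
\begin{proof}
On $C_c^\infty(G)$, the operator $P_z$ is $i$ times the left invariant vector field $Z(z)$. The second relation follows from $[Z(z),Z(z')]=Z((\varepsilon^tz')z-(\varepsilon^tz)z')$. Elements of $\mathfrak b$ have zero first column, so the $\mathfrak c$-component of $\Ad(b)Z(z)$ is $Z(bz)$. Hence the derivative of $\sigma_B(b\exp\tau Z(z))$ at $\tau=0$ is
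$$\big(\Ad(b)Z(z)-Z(bz)\big)b=bz\varepsilon^t(I-b)+(I-b)\varepsilon z^t ,$$
which gives the first relation.
\end{proof}

With $\widehat S=P_\varepsilon$, $\widehat Y_m=P_{e_m}$ and $b=\left(\begin{smallmatrix}\Lambda&u\\ w^t&\alpha\end{smallmatrix}\right)$, these are the relations of \cite[\S4.2]{St}. The comultiplication of the generators is given, in integrated form, by \eqref{delta}. The twist can be read from the proof of Lemma~\ref{lem-kappa}. As $be_{n+1}=(0,u,\alpha)$, we have $b\in CA$ exactly when $\alpha\ne0$, and then
$$\gamma_A(b)=(|\alpha|,-\sgn(\alpha)u),\qquad t(b)=\gamma_A(b)^{-1}=\Big(\frac1{|\alpha|},\frac u\alpha\Big).$$

\section{Quantum $\kappa$-Minkowski space}

The restriction of $\rho$ to $C$ is a multiple of the regular representation, and $C$ is solvable. So $R=C^*(C)$, which is the algebra of $\kappa$-Minkowski space. An action of the $\kappa$-Poincar\'e Group on it is proposed in \cite[\S6]{St}, where its continuity is left open. In our notation that action is $r\mapsto T\Delta_B(r)T^*=\Delta_A(r)$. Coassociativity and \eqref{d2} give the following.

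\begin{col}
The restriction of $\Delta_A$ to $R$ is a continuous action of $(Q,\Delta_A)$ on $C^*(C)$. That is, it is an injective element of $\Mor(R,R\mt Q)$, it satisfies $(\Delta_A\mt\id)\Delta_A=(\id\mt\Delta_A)\Delta_A$, and $[\Delta_A(R)(I\mt Q)]=R\mt Q$. \qed
\end{col}

\section{Appendix}

Here we match our conventions with those of \cite{St}. In that paper a groupoid algebra acts by left convolution on half-densities on the groupoid. We conjugate this representation by the unitary induced by the groupoid inverse.

\medskip\noindent{\em The algebra.}
Take $dc$ as the Haar system of $\Gamma_S$, and let $\nu$ be any smooth positive measure on $S$. In the coordinates $g=sc$ the Hilbert space is $L^2(\Gamma_S,d\nu(s)\,dc)$. The groupoid product of $g$ and $(Cg,c')$ is $gc'$, so $F\in C_c^\infty(\Gamma_S)$ acts by
$$\xi\mapsto\int_CF(Cg,c')\,\xi(gc')\,dc' .$$
The set $\Gamma_S$ has null complement in $G$. The right Haar measure of $G$ is smooth and invariant under right translations by $C$. So, for a suitable $\nu$, it equals $d\nu(s)\,\delta(c)^{-1}dc$, where $\delta$ is the modular function of $C$. Multiplication by $\delta(c)^{1/2}$ is then a unitary onto $H$, and it carries the operator above to $\pi(\delta^{-1/2}F)$. This proves \eqref{red}. The factor $\delta^{-1/2}$ does not depend on $S$, so the identifications respect the inclusion $\Gamma_A\subset X\rtimes C=G_B$.

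\medskip\noindent{\em The comultiplication and the twist.}
The maps $c_L$, $b_R$, $\tilde c_L$, $a_R$ of \cite{St} are our $\gamma_B$, $\sigma_B$, $\gamma_A$, $\sigma_A$. After the conjugation, a function $f$ on the units of $G_B$ acts as multiplication by $f(Cg)$, and a bisection acts by pulling back half-densities along right multiplication in the groupoid. For the bisections
$$Bc,\qquad \delta_0(Bc)=\{(b_1c_L(b_2c),\,b_2c)\},\qquad \{(b_1\tilde c_L(b_2)^{-1},\,b_2)\},$$
the last of which defines $\widehat{\mathcal T}$, the right multiplications are
$$g\mapsto gc,\qquad (g,h)\mapsto\big(g\,\gamma_B(\sigma_B(h)c),\,hc\big),\qquad (g,h)\mapsto(g\,t(h),\,h).$$
They preserve the right Haar measure, so the corresponding operators are $\rho(c)$, $\Delta_B(\rho(c))$ and $T$. The morphism $\Delta_0$, induced by $\delta_0$, sends $Bc$ to $\delta_0(Bc)$ and $f\in C(B)$ to the function $f(b_1b_2)$. Hence $\Delta_0=\Delta_B$ and $\widehat{\mathcal T}=T$, and the comultiplication $\widehat{\mathcal T}\Delta_0(\cdot)\widehat{\mathcal T}^{-1}$ of \cite{St} is $\Delta_A$.

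\begin{thebibliography}{99}
\bibitem{BS} S.~Baaj, G.~Skandalis, {\em Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 425--488.
\bibitem{BS2} S.~Baaj, G.~Skandalis, {\em Transformations pentagonales}, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 623--628.
\bibitem{BSV} S.~Baaj, G.~Skandalis, S.~Vaes, {\em Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. 235 (2003), 139--167; arXiv:math/0209069.
\bibitem{KV} J.~Kustermans, S.~Vaes, {\em Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 837--934.
\bibitem{LNR} J.~Lukierski, A.~Nowicki, H.~Ruegg, {\em New quantum Poincar\'e algebra and $\kappa$-deformed field theory}, Phys. Lett. B 293 (1992), 344--352.
\bibitem{LNRT} J.~Lukierski, H.~Ruegg, A.~Nowicki, V.~N.~Tolstoy, {\em $q$-deformation of Poincar\'e algebra}, Phys. Lett. B 264 (1991), 331--338.
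\bibitem{MR} S.~Majid, H.~Ruegg, {\em Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B 334 (1994), 348--354.
\bibitem{Nat} S.~Natale, {\em On group theoretical Hopf algebras and exact factorizations of finite groups}, J. Algebra 270 (2003), 199--211; arXiv:math/0208054.
\bibitem{DLG} P.~Stachura, {\em From double Lie groups to quantum groups}, Fund. Math. 188 (2005), 195--240.
\bibitem{Ax} P.~Stachura, {\em On the quantum `ax+b' group}, J. Geom. Phys. 73 (2013), 125--149; arXiv:1103.0149.
\bibitem{St} P.~Stachura, {\em The $\kappa$-Poincar\'e Group on a $C^*$-level}, arXiv:1809.10053.
\bibitem{VV} S.~Vaes, L.~Vainerman, {\em Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. 175 (2003), 1--101; arXiv:math/0101133.
\bibitem{Wor95} S.~L.~Woronowicz, {\em $C^*$-algebras generated by unbounded elements}, Rev. Math. Phys. 7 (1995), 481--521.
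\bibitem{Wor96} S.~L.~Woronowicz, {\em From multiplicative unitaries to quantum groups}, Internat. J. Math. 7 (1996), 127--149.
\bibitem{Zak} S.~Zakrzewski, {\em Quantum Poincar\'e group related to the $\kappa$-Poincar\'e algebra}, J. Phys. A 27 (1994), 2075--2082.
\end{thebibliography}
\end{document}
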